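\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cZ{\mathcal Z}
\newcommand\ot{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\Vc}{Vec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Pointed tensor categories without classification]{Pointed tensor categories over abelian groups without the classification of Nichols algebras}
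\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angiono and Galindo determined which finite tensor categories are de-equivariantizations of finite-dimensional pointed Hopf algebras over abelian groups. Their proof depends on the classification of Nichols algebras of diagonal type and on their defining relations. We give a short proof that uses neither. It rests on the vanishing of one Ext group in the Drinfeld center, and it shows that the hypothesis of being coradically graded is automatic.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic zero. A finite tensor category is called \emph{pointed} when its only simple objects are the invertible ones. It is then the category ${}^A\cM$ of finite-dimensional comodules over some finite-dimensional pointed coquasi-Hopf algebra $A$ \cite[Proposition 2.6]{EO}.

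The invertible objects of a finite tensor category $\cC$ form a group $G(\cC)$, and their associator is a class $\omega_\cC\in H^3(G(\cC),\Bbbk^\times)$. For a $3$-cocycle $\omega$ on an abelian group $\Lambda$, Breen \cite{Br} introduced the alternation
\[
\psi(\omega)(l_1,l_2,l_3)=\prod_{\sigma\in\mathbb S_3}\omega(l_{\sigma(1)},l_{\sigma(2)},l_{\sigma(3)})^{\operatorname{sgn}\sigma},
\]
which depends only on the class of $\omega$.

Continuing \cite{AGP}, Angiono and Galindo \cite{AG} used $\psi$ to recognize the de-equivariantizations of finite-dimensional pointed Hopf algebras over abelian groups. Their proof relies on two theorems about such Hopf algebras: they are generated by group-like and skew-primitive elements \cite{An}, and they are cocycle deformations of their graded versions \cite{AGI}. Both papers work with the explicit defining relations of the Nichols algebras of diagonal type, which in turn depend on Heckenberger's classification \cite{H2}; see the survey \cite{An2}.

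We give a proof that uses neither of these theorems, nor the relations, nor the classification.

\begin{theorem}\label{main}
The following conditions on a finite tensor category $\cC$ are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $\cC$ is tensor equivalent to a de-equivariantization of ${}^H\cM$, where $H$ is a finite-dimensional pointed Hopf algebra with abelian group of group-likes.
\item $\cC$ is pointed, $G(\cC)$ is abelian and $\psi(\omega_\cC)=1$.
\end{enumerate}
If they hold, $\cC$ is tensor equivalent to the category of comodules over a finite-dimensional coquasi-Hopf algebra $\cB(V)\#\Bbbk^{\omega_\cC}G(\cC)$. In particular, $\cC$ is coradically graded.
\end{theorem}

This contains \cite[Theorem 1.1]{AG}, where pointedness is a standing assumption and (b) also requires $\cC$ to be coradically graded.

The proof has one main point: $\Ext^3(\one,\one)=0$ in the center of the category of comodules over $\cB(V)\#\Bbbk^\omega\Lambda$. This group is computed over a Drinfeld double, which has a triangular decomposition for every chamber of the root system. Given the degree of a nonzero class, we choose a chamber in which only a quantum Serre relation could produce it, and a short calculation rules that out. Generation in degree one and the triviality of all liftings both follow, directly for coquasi-Hopf algebras.

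Several ingredients have antecedents. Passing to an abelian cover on which $\omega$ is trivial is the idea of \cite{AG} and of Huang, Liu, Yang and Ye \cite{HLYY}. The link between liftings of Hopf algebras and the cohomology of the double is developed by Mastnak and Witherspoon \cite{MW}, after Gerstenhaber--Schack and Taillefer. Liftings are removed by successive twists in \cite{EG,AAM}. Serre elements are treated as extra vertices of a diagram in \cite{AS,An}, and degrees of relations are compared with those of generators, using the list of relations, in \cite{AKM}. That rigidity implies generation in degree one is due to Meir \cite{Me}; for a proof of generation by reflections, see \cite[Chapter 15]{HS}. We have not found the vanishing theorem or its proof in the literature.

Section \ref{prelim} states the general facts that we quote. Section \ref{triv} realizes bosonizations of Nichols algebras as de-equivariantizations. Section \ref{vanish} contains the vanishing theorem, and Section \ref{pointed} deduces Theorem \ref{main}.

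\subsection*{Notation}
We write $\Delta(x)=x_1\ot x_2$ for coproducts, $*$ for convolution, $\cZ(\cC)$ for the Drinfeld center and $\widehat\Gamma$ for the character group of $\Gamma$. Cocycles and twists are normalized. The structure maps of a graded object, including the associator, have degree zero.

\section{Preliminaries}\label{prelim}

\subsection{Coquasi-bialgebras}
Our convention for the associator $\Omega$ of a coquasi-bialgebra $A$ is $m(\id\ot m)*\Omega=\Omega*m(m\ot\id)$. The \emph{twist} of $A$ by a convolution invertible $\sigma\colon A\ot A\to\Bbbk$ is the same coalgebra with
\begin{equation}\label{twist}
\begin{aligned}
m^\sigma&=\sigma*m*\sigma^{-1},\\
\Omega^\sigma&=(\eps\ot\sigma)*\sigma(\id\ot m)*\Omega*\sigma^{-1}(m\ot\id)*(\sigma^{-1}\ot\eps).
\end{aligned}
\end{equation}
Twisting does not change ${}^A\cM$ up to tensor equivalence.

For coquasi-bialgebras $A'$ and $A$, the $(A',A)$-bicomodules form a monoidal category. Its associator applies $\Omega_{A'}^{-1}$ through the left coactions and $\Omega_A$ through the right ones. For $A'=A$, the object $A$ is an algebra in this category.
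\begin{itemize}
\item[(Z1)] If $A$ is a finite-dimensional coquasi-Hopf algebra, the category of $A$-bimodules in finite-dimensional $(A,A)$-bicomodules is equivalent to $\cZ({}^A\cM)$, with $A$ corresponding to $\one$. This is the dual form of Schauenburg's theorem \cite{S2}.
\end{itemize}

\subsection{De-equivariantization}
A \emph{central inclusion} in a tensor category $\cA$ is a braided tensor functor $\Rep G\to\cZ(\cA)$ whose composite to $\cA$ is fully faithful. It makes the function algebra $\cO=\cO(G)$ a commutative algebra in $\cZ(\cA)$. The \emph{de-equivariantization} $\cA_\cO$ is the category of $\cO$-modules in $\cA$ with the product $\ot_\cO$. The free module functor $\cA\to\cA_\cO$ is exact and monoidal.
\begin{itemize}
\item[(Z2)] $\cZ(\cA_\cO)$ is equivalent to the category of \emph{local} $\cO$-modules in $\cZ(\cA)$, those whose action is unchanged by the double braiding. The unit corresponds to $\cO$ \cite[Corollary 4.5]{S1}.
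\end{itemize}

\subsection{Bosonization and Nichols algebras}\label{boson}
Let $\omega$ be a $3$-cocycle on a finite abelian group $\Lambda$, and let $\Bbbk^\omega\Lambda$ be the coquasi-Hopf algebra with comodule category $\Vc_\Lambda^\omega$. An object of $\cZ(\Vc_\Lambda^\omega)$ is a graded space $V=\bigoplus_{l\in\Lambda}V_l$ with a projective action of $\Lambda$ on each $V_l$, for the $2$-cocycle $\beta_l$:
\begin{equation}\label{beta}
(gh)\triangleright v=\beta_l(g,h)\,g\triangleright(h\triangleright v),\qquad
\beta_l(g,h)=\frac{\omega(g,h,l)\,\omega(l,g,h)}{\omega(g,l,h)}.
\end{equation}

A finite-dimensional Hopf algebra $R$ in $\cZ(\Vc_\Lambda^\omega)$ has a \emph{bosonization} $R\#\Bbbk^\omega\Lambda$ \cite{AP}. This is a coquasi-Hopf algebra on $R\ot\Bbbk\Lambda$ whose tensor category of comodules is that of the $R$-comodules in $\Vc_\Lambda^\omega$. For homogeneous $r,s$, the product $(r\#g)(s\#h)$ is a nonzero multiple of $r(g\triangleright s)\#gh$.

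A graded Hopf algebra $R=\bigoplus_{n\ge0}R_n$ is \emph{connected} if $R_0=\one$, and \emph{post-Nichols} if moreover its space of primitives $P(R)$ equals $R_1$. If it is also generated by $V=R_1$, it is the \emph{Nichols algebra} $\cB(V)$; then $\cB(V)\#\Bbbk^\omega\Lambda$ is coradically graded. If a finite-dimensional coquasi-Hopf algebra $A$ has coradical $\Bbbk^\omega\Lambda$, its coradical filtration gives $\gr A\cong R\#\Bbbk^\omega\Lambda$ with $R$ post-Nichols \cite[Theorem 5.8 and \S6.1]{AP}.

\subsection{Root systems}\label{roots}
Let $\Gamma$ be a finite abelian group, and let $W\in\cZ(\Vc_\Gamma)$ satisfy $\dim\cB(W)<\infty$. Write $W$ as a sum of $\theta$ lines, so that $\cB(W)$ is $\Z^\theta$-graded. Taking tensor products of these lines and their duals assigns to each $\alpha\in\Z^\theta$ a line $W_\alpha$, with degree $g_\alpha\in\Gamma$ and character $\chi_\alpha$. Put
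\[
q(\alpha)=\chi_\alpha(g_\alpha),\qquad
b(\alpha,\beta)=\chi_\alpha(g_\beta)\chi_\beta(g_\alpha)=\frac{q(\alpha+\beta)}{q(\alpha)q(\beta)}.
\]
The \emph{roots} are the degrees of the PBW generators of $\cB(W)$ and their negatives. The following facts are basic to the theory of the Weyl groupoid and do not depend on the classification; see \cite{H1,HY,Cu} for (R1) and (R2).

\begin{itemize}
\item[(R1)] There are finitely many roots. A linear form $\xi$ on $\R^\theta$ that kills no root determines a \emph{base}: the unique basis $\Pi$ of $\Z^\theta$ consisting of $\xi$-positive roots such that every root lies in $\pm\N_0\Pi$. The Nichols algebra $\cB_\Pi=\cB(\bigoplus_{\alpha\in\Pi}W_\alpha)$ is finite-dimensional and has the same roots.

\item[(R2)] Let $\Pi=\{\alpha_1,\dots,\alpha_\theta\}$ be any base, $q_i=q(\alpha_i)$ and $b_{ij}=b(\alpha_i,\alpha_j)$. Then $q_i$ has finite order $N_i\ge2$. For $j\ne i$, let $m_{ij}$ be the least $m\ge0$ with $m=N_i-1$ or $q_i^mb_{ij}=1$. Then $\alpha_j+u\alpha_i$ is a root exactly when $0\le u\le m_{ij}$. When $\xi$ crosses a single root hyperplane, this is some $\alpha_i^\perp$, and the base becomes $\{-\alpha_i\}\cup\{\alpha_j+m_{ij}\alpha_i:j\ne i\}$.

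\item[(R3)] If a set $J$ of indices is of \emph{Cartan type}, meaning that $b_{ij}=q_i^{-m_{ij}}$ for all $i\neq j$ in $J$, then the Cartan matrix on $J$ with off-diagonal entries $-m_{ij}$ is of finite type \cite[Theorem 1]{H1}.

\item[(R4)] The Drinfeld double $D$ of $\cB(W)\#\Bbbk\Gamma$ is $\Z^\theta$-graded. It contains the group $\Theta=\Gamma\times\widehat\Gamma$, whose characters are the lines in $\cZ(\Vc_\Gamma)$, and $\Theta$ acts on $D_\alpha$ by conjugation through $W_\alpha$. For \emph{every} base $\Pi$ there is a triangular decomposition
\[
D\cong\cB_\Pi\ot\Bbbk\Theta\ot\cB_\Pi^{\mathrm{op}}.
\]
The outer factors are subalgebras with generators $E_i$ and $F_i$ of degrees $\alpha_i$ and $-\alpha_i$, and $E_iF_j-F_jE_i\in\Bbbk\Theta$.
\end{itemize}
For the standard base, (R4) is the usual description of $D$. The other bases are reached by the Lusztig isomorphisms \cite[Theorem 6.11]{H3}. These are stated for a Cartan part with free generators $K_i,L_i$. With the gradings identified as above, they preserve degrees and fix all $K_\alpha,L_\alpha$, so they extend by the identity of $\Theta$ and descend to $D$.

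Write $\Tor_n(\Pi)=\Tor_n^{\cB_\Pi}(\Bbbk,\Bbbk)$, which is graded by $\N_0\Pi$. The degrees of $\Tor_1(\Pi)$ are the $\alpha_i$. Those of $\Tor_2(\Pi)$ are the degrees of a minimal set of relations; we call them \emph{relation degrees}. They have height at least two. Beyond this we need only the following.
\begin{itemize}
\item[(R5)] If $t\alpha_i$ is a relation degree, then $t=N_i$. If it is a degree of $\Tor_3(\Pi)$, then $t=N_i+1$. If $t\alpha_i+\alpha_j$ is a relation degree and $j\ne i$, then $t=m_{ij}+1<N_i$, and hence $b_{ij}=q_i^{-m_{ij}}$.
\end{itemize}
The first two claims concern $\Bbbk[x_i]/(x_i^{N_i})$. In the degrees $t\alpha_i+\alpha_j$, the tensor algebra has the basis $(\ad x_i)^u(x_j)\,x_i^v$. The elements with $u\le m_{ij}$ and $v<N_i$ are PBW monomials, and the others vanish by the relations $x_i^{N_i}=0$ and $(\ad x_i)^{m_{ij}+1}x_j=0$. If $m_{ij}+1=N_i$, the second relation follows from the first by the quantum binomial formula.

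\section{Trivializing the associator}\label{triv}

The following criterion is part of \cite[Theorem 3.2]{AG}. Our proof starts from the same observation on $\beta_l$, which goes back to \cite{MN}, but needs no normal form for cocycles.

\begin{lemma}\label{cover}
A $3$-cocycle $\omega$ on a finite abelian group $\Lambda$ satisfies $\psi(\omega)=1$ if and only if $p^*\omega$ is a coboundary for some epimorphism $p\colon\Gamma\to\Lambda$ of finite abelian groups.
\end{lemma}

\begin{proof}
If $p^*\omega$ is a coboundary, then $p^*\psi(\omega)=\psi(p^*\omega)=1$, so $\psi(\omega)=1$.

Conversely, let $\psi(\omega)=1$ and $l\in\Lambda$. Since $\beta_l(g,h)/\beta_l(h,g)=\psi(\omega)(g,h,l)$, the twisted group algebra defined by \eqref{beta} is commutative and has a one-dimensional module. So $\cZ=\cZ(\Vc_\Lambda^\omega)$ contains an invertible object $X$ of degree $l$.

Treat $\cZ$ as strict, and choose $n\geq1$ and an isomorphism $f\colon X^{\ot n}\to\one$. Then $\id_X\ot f=\zeta\,f\ot\id_X$ for a scalar $\zeta$. Moving $f$ past $n$ factors and composing with $f$ gives $f\ot f=\zeta^nf\ot f$, so $\zeta^n=1$. Hence $e=f^{\ot n}\colon X^{\ot n^2}\to\one$ satisfies $\id_X\ot e=e\ot\id_X$. In other words, deleting $n^2$ consecutive factors of a power of $X$ by means of $e$ gives the same map wherever it is done. These deletions therefore make $a\mapsto X^{\ot a}$, $0\le a<n^2$, a tensor functor $\Vc_{\Z/n^2}\to\cZ$.

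As $\cZ$ is braided, a tensor product of monoidal functors into $\cZ$ is monoidal \cite{JS}. Let $l$ run over generators of $\Lambda$, take the product of the corresponding functors and forget the half-braidings. We obtain a tensor functor $\Vc_\Gamma\to\Vc_\Lambda^\omega$, with $\Gamma$ a product of finite cyclic groups, that induces an epimorphism $p\colon\Gamma\to\Lambda$. Its tensor structure is a cochain trivializing $p^*\omega$.
\end{proof}

The next construction is that of \cite[\S4]{AG}; we check the equivalence directly.

\begin{prop}\label{deeq}
Let $\psi(\omega)=1$, and let $Q=\cB(V)\#\Bbbk^\omega\Lambda$ be finite-dimensional. Then ${}^Q\cM$ is a de-equivariantization $({}^H\cM)_\cO$ for a finite-dimensional Hopf algebra $H=\cB(W)\#\Bbbk\Gamma$ with $\Gamma$ abelian. In $\cZ({}^H\cM)$, the algebra $\cO$ is a sum of lines. Viewed in $\cZ(\Vc_\Gamma)$, each has trivial self-braiding and trivial double braiding with $W$.
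\end{prop}

\begin{proof}
Take $p$ as in Lemma \ref{cover} and let $K=\ker p$. Place each $V_l$ in some degree above $l$ and let $\Gamma$ act through $p$. This defines $W\in\cZ(\Vc_\Gamma^{p^*\omega})$. The tensor powers of $W$ and $V$ have the same associators and braidings, so $\cB(W)$ is $\cB(V)$ with a finer grading. Let $\cA$ be the category of $\cB(W)$-comodules in $\Vc_\Gamma^{p^*\omega}$. Transporting $W$ along $\Vc_\Gamma^{p^*\omega}\simeq\Vc_\Gamma$ identifies $\cA$ with ${}^H\cM$.

The group $K$ acts trivially on $\cB(W)$, and $p^*\omega=1$ whenever an argument lies in $K$. So for $a\in K$ the flip is a half-braiding in $\cA$ on the line $T_a$ of degree $a$. This gives a central inclusion of $\Vc_K=\Rep\widehat K$ with $\cO=\Bbbk K=\bigoplus_aT_a$, and the $T_a$ have the stated properties.

An object of $\cA_\cO$ is a comodule $M=\bigoplus_gM_g$ with an action of $K$ that commutes with the coaction and satisfies $aM_g=M_{ag}$. Then $\overline M=\Bbbk\ot_{\Bbbk K}M$ is a $\cB(V)$-comodule in $\Vc_\Lambda^\omega$, with $\overline M_{p(g)}\cong M_g$. The functor $M\mapsto\overline M$ has the quasi-inverse $U\mapsto\bigoplus_gU_{p(g)}$. The isomorphisms $\overline{M\ot_{\Bbbk K}N}\cong\overline M\ot\overline N$ make it monoidal, since both associators are given by $\omega$ on $\Lambda$-degrees.
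\end{proof}

\section{Vanishing of the third cohomology of the center}\label{vanish}

We keep the notation of \S\ref{roots} and begin with a remark on bases.
\begin{itemize}
\item[(P)] Let $U$ be a subspace spanned by roots, and $\eta$ a linear form that kills no root in $U$. Then some base contains an $\eta$-positive basis of $U$.
\end{itemize}
Indeed, choose $\xi$ vanishing on $U$ and on no root outside $U$, and take the base $\Pi$ of $\xi+\epsilon\eta$ for small $\epsilon>0$. As $\xi\ge0$ on $\Pi$, a root in $U$ involves only elements of $\Pi\cap U$.

\begin{lemma}\label{chambers}
No $\mu\in\Z^\theta$ has both of the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $q(\mu)=1$ and $b(\mu,\alpha)=1$ for all $\alpha\in\Z^\theta$.
\item For every base $\Pi$, one of $\pm\mu$ is a degree of $\Tor_3(\Pi)$ or has the form $\rho-\alpha_k$, with $\rho$ a relation degree and $\alpha_k\in\Pi$.
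\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\mu$ has both. By (i), $q$ and $b$ depend only on classes modulo $\mu$. Call a base \emph{mixed} if $\mu$ has coordinates of both signs in it. In a mixed base, (ii) says that $\pm\mu=\rho-\alpha_k$, where $\alpha_k$ does not occur in $\rho$.

\smallskip
\emph{Step 1: $\mu$ is not in the span of two roots.}
Suppose first that $\mu$ is a multiple of a root. By (P), (ii) and (R5), in some base $\pm\mu=t\alpha_i$, where either $t=N_i\pm1$, or $0<t<N_i$ and $b_{ik}=q_i^{1-t}$ for some $k\neq i$. In the first case $q(\mu)=q_i\ne1$. In the second, $q(t\alpha_i)\,b(t\alpha_i,\alpha_k)=q_i^t\ne1$. Both contradict (i).

Now let $\mu$ lie in a plane spanned by roots. Apply (P) with a nonzero form on this plane that kills $\mu$. We get a mixed base in which $\mu$ has just two nonzero coordinates. By (R5), $\pm\mu=N_i\alpha_i-\alpha_k$. Then $q_k=q(N_i\alpha_i)=1$, contrary to (R2).

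\smallskip
\emph{Step 2: in some base, $\mu=(m_{ij}+1)\alpha_i+\alpha_j-\alpha_k$ with $i,j,k$ distinct and $m_{ij}+1<N_i$.}
By Step 1, $\theta\ge3$ and the root hyperplanes cut $\mu^\perp$ in pairwise distinct hyperplanes. So we can join a generic $\xi\in\mu^\perp$ to $-\xi$ by a path in $\mu^\perp$ that crosses one root hyperplane at a time. Every base along the path is mixed.

In such a base, let $h_+$ and $-h_-$ be the sums of the positive and of the negative coordinates of $\mu$. One of $h_+,h_-$ equals $1$, and the other is at least $2$. Passing from $\xi$ to $-\xi$ exchanges them. Hence there are adjacent bases $\Pi,\Pi'$ with
\[
h_+\ge2,\ h_-=1\quad\text{in }\Pi,\qquad h_+=1,\ h_-\ge2\quad\text{in }\Pi'.
\]
By (R2), crossing the wall $\alpha_i^\perp$ between them changes only the $i$-th coordinate of $\mu$. This coordinate must go from positive to negative, and the other nonzero coordinates must be a single $1$ and a single $-1$. Thus $\mu=t\alpha_i+\alpha_j-\alpha_k$ in $\Pi$, where $t\alpha_i+\alpha_j$ is a relation degree. Now apply (R5).

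\smallskip
\emph{Step 3: the labels at $i,j,k$.}
Put $q=q_i$, $r=q_j$, $s=q_k$, $N=N_i$, $m=m_{ij}$ and $n=N-m-2\ge0$. From $\alpha_k\equiv(m+1)\alpha_i+\alpha_j$ modulo $\mu$ we obtain
\begin{equation}\label{labels}
b_{ij}=q^{-m},\qquad b_{ik}=q^{-n},\qquad s=q^{m+1}r,\qquad b_{jk}=rs\,q^{(m+1)(n+1)}.
\end{equation}
In particular $m_{ik}=n$. We claim that
\begin{equation}\label{squares}
m\ge1\ \Longrightarrow\ r^2=q^2,\qquad\qquad n\ge1\ \Longrightarrow\ s^2=q^2.
\end{equation}

Let $\beta=\alpha_j+u\alpha_i$ and $\gamma=\alpha_k+v\alpha_i$ be roots. Looking at the coordinates $j$ and $k$, we see that every root in their span lies in $\pm(\N_0\beta+\N_0\gamma)$. By (P), $\beta$ and $\gamma$ belong to a common base. So by (R2), $b(\beta,\gamma)=1$ unless $\beta+\gamma$ is a root. We make two choices:
\[
\begin{array}{c|c|c|c|c}
&\beta&\gamma&\mu&b(\beta,\gamma)\\ \hline
m\ge1&\alpha_j+(m-1)\alpha_i&\alpha_k&2(\alpha_j+m\alpha_i)-(\beta+\gamma)&r^2q^{-2}\\
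n\ge1&\alpha_j+m\alpha_i&\alpha_k+\alpha_i&(\beta+\gamma)-2\alpha_k&s^2q^{-2}
\end{array}
\]
The last column comes from $b(\alpha_j+u\alpha_i,\alpha_j+w\alpha_i)=r^2q^{2uw-m(u+w)}$, with $w=v+m+1$. In both rows, Step 1 and the expression for $\mu$ show that $\beta+\gamma$ is not a root. This proves \eqref{squares}.

\smallskip
\emph{Step 4: the contradiction.}
The conditions \eqref{labels} and \eqref{squares} are symmetric under $(j,m,r)\leftrightarrow(k,n,s)$.

Suppose that $mn=0$, say $m=0$. Then $s=qr$, $b_{ik}=q^2$ and $b_{jk}=r^2$. If $n=0$ then $q=-1$, and if $n\ge1$ then $r=-1$ by \eqref{squares}. In either case, $k$ and one of $i,j$ have labels $s$ and $-s$, both different from $1$, and $b=s^2$ between them. This pair is of Cartan type, with entries $2-\ord(s)$ and $2-\ord(-s)$. Both orders are at least $3$, and if one is $3$ the other is $6$. So the product of the entries is at least $4$, contrary to (R3).

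Suppose that $m,n\ge1$. Then $r,s\in\{q,-q\}$ and $s/r=q^{m+1}\ne1$. Hence $q^{m+1}=-1$, $N=2m+2$ and $n=m$, and we may assume that $r=q$ and $s=-q$. The pair $i,j$ is of Cartan type with $m_{ij}=m_{ji}=m$, so $m=1$ by (R3). Now $N=4$, $b_{jk}=1$ and $b_{ik}=s^{-3}$. Thus $\{i,j,k\}$ is of Cartan type, with a connected diagram that properly contains $G_2$. This also contradicts (R3).
\end{proof}

\begin{theorem}\label{ext}
If $\psi(\omega)=1$ and $Q=\cB(V)\#\Bbbk^\omega\Lambda$ is finite-dimensional, then $\Ext^3_{\cZ({}^Q\cM)}(\one,\one)=0$.
\end{theorem}

\begin{proof}
Take $H$ and $\cO=\bigoplus_{a\in K}T_a$ from Proposition \ref{deeq}, and identify $\cZ({}^H\cM)$ with the modules over the double $D$. Double braiding with the $T_a$ defines a natural action of the finite group $K$ on every $\cO$-module, and a module is local exactly when this action is trivial. So the local modules form a direct summand of the category of $\cO$-modules. By (Z2) and the free module adjunction,
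\[
\Ext^3_{\cZ({}^Q\cM)}(\one,\one)\cong\Ext^3_D(\Bbbk,\cO)=\bigoplus_{a\in K}\Ext^3_D(\Bbbk,T_a).
\]

Suppose that $\Ext_D^3(\Bbbk,T)\ne0$ for some $T=T_a$. The bar complex $\Hom(D^{\ot\bullet},T)$ is $\Z^\theta$-graded, so some nonzero class is supported on a single degree $\mu$ of $D^{\ot3}$.

Let $\Pi$ be any base. Filter $D$ by placing $\Theta$ in degree $0$ and the generators $E_i,F_i$ of (R4) in degree $1$. These generators are nilpotent, so they act by zero on $\Bbbk$ and $T$. We have $\gr D=(\cB_\Pi\ot\cB_\Pi^{\mathrm{op}})\rtimes\Theta$. Passing to the associated graded complex cannot decrease cohomology. Hence
\[
\Ext^3_{\gr D}(\Bbbk,T)=\bigoplus_{u+v=3}\Hom_\Theta\bigl(\Tor_u(\Pi)\ot\Tor_v(\Pi)^-,T\bigr)
\]
has a nonzero class supported on degree $\mu$. Here the superscript means that degrees are negated. This gives (ii) of Lemma \ref{chambers}. It also gives $T\cong W_\mu$ as characters of $\Theta$, so (i) holds by Proposition \ref{deeq}. This contradicts the lemma.
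\end{proof}

\section{Pointed coquasi-Hopf algebras}\label{pointed}

\subsection{Triviality of liftings}
The next proof adapts the classical obstruction theory for a quotient of a free algebra.

\begin{prop}\label{rigid}
Let $A=\bigcup_{n\geq0}A_n$ be a finite-dimensional filtered coquasi-Hopf algebra. Assume that $Q=\gr A$ is a coquasi-Hopf algebra with $\Ext^3_{\cZ({}^Q\cM)}(\one,\one)=0$.
\begin{enumerate}[label=\rm(\alph*)]
\item $A$ is isomorphic to a twist of $Q$.
\item Suppose that the coquasi-bialgebra $A$ is also $\N_0$-graded by \emph{weights}, that the $A_n$ are graded subspaces, and that $A_0$ is the part of weight zero. Then there is a weight-preserving isomorphism $A\cong Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Split the filtration to identify $A$ with $Q$ as a vector space with unit and counit. The maps $\Delta,m,\Omega$ of $A$ are those of $Q$ plus terms that lower the degree, say by at least $d\ge1$. We shall increase $d$ by a change of coordinates and a twist. Since $\dim Q<\infty$, this proves (a).

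Let $\Bbbk[\hbar]$ be the ring of dual numbers, with $\hbar^2=0$ and $\deg\hbar=d$. Multiply the terms that lower the degree by exactly $d$ by $\hbar$, and discard those that lower it further. This gives a graded coquasi-bialgebra $Q'$ over $\Bbbk[\hbar]$ deforming $Q$. Let $\cE'$ be the monoidal category of all $\Z$-graded $(Q',Q[\hbar])$-bicomodules over $\Bbbk[\hbar]$. Its objects killed by $\hbar$ form the category $\cE$ of graded $(Q,Q)$-bicomodules. We lift the algebra $Q$ from $\cE$ to $\cE'$ and read off the twist from the lift.

\smallskip
\emph{Step 1: a presentation.}
The objects of $\cE'$ are the graded modules over an algebra that is free of finite rank over $\Bbbk[\hbar]$. Choose a graded free module $X'$ mapping onto $Q$. Then $X=X'/\hbar X'$ is projective in $\cE$. Let $F'$ and $F=F'/\hbar F'$ be the tensor algebras of $X'$ in $\cE'$ and of $X$ in $\cE$, and write $Q=F'/J=F/I$.

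The standard flat resolution $0\to F\ot X\ot Q\to F\ot Q\to Q\to0$ shows that $\Tor_2^F(Q,Q)=0$, that is, $I\ot_FI\to I$ is injective. Since $\Tor_1^F(Q,Q)=I/I^2$, it also gives an exact sequence of $Q$-bimodules in $\cE$:
\[
0\to I/I^2\to Q\ot X\ot Q\to Q\ot Q\to Q\to0.
\]
By adjunction, $\Ext^n_{Q\text{-}Q}(Q\ot Y\ot Q,\hbar Q)=\Ext^n_\cE(Y,\hbar Q)$. For $n>0$ this vanishes when $Y=X$, by projectivity. It also vanishes when $Y=\Bbbk$, because the cobar resolution $\hbar Q\to\hbar Q^{\ot2}\to\hbar Q^{\ot3}\to\cdots$ by injective bicomodules lies in positive degrees. Therefore
\begin{equation}\label{obstruction}
\Ext^1_{Q\text{-}Q}(I/I^2,\hbar Q)\cong\Ext^3_{Q\text{-}Q}(Q,\hbar Q)=0.
\end{equation}
Indeed, by (Z1) the second group is a homogeneous component of $\Ext^3_{\cZ({}^Q\cM)}(\one,\one)$.

\smallskip
\emph{Step 2: the lift.}
As $F'$ is free over $\Bbbk[\hbar]$, the sequence $0\to\hbar Q\to J/\hbar J\to I\to0$ is exact. Multiplication induces a map $I\ot_FI\to J/\hbar J$ with image $J^2/\hbar J$. Its composite to $I$ is injective, so this image meets $\hbar Q$ trivially. We obtain an exact sequence of $Q$-bimodules in $\cE$,
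\[
0\to\hbar Q\to J/J^2\to I/I^2\to0.
\]
By \eqref{obstruction}, $\hbar Q$ has a complement $I'/J^2$. Then $I'$ is an ideal of $F'$, and $L=F'/I'$ is an algebra in $\cE'$ that is free over $\Bbbk[\hbar]$ and satisfies $L/\hbar L=Q$.

\smallskip
\emph{Step 3: the twist.}
Lift the counit of $Q$ to a $\Bbbk[\hbar]$-linear map $\tau\colon L\to\Bbbk[\hbar]$ of degree zero. The maps
\[
L\to Q',\quad x\mapsto x_{-1}\tau(x_0),\qquad\qquad L\to Q[\hbar],\quad x\mapsto\tau(x_0)x_1
\]
are left and right colinear, respectively, and preserve $1$. Both are the identity modulo $\hbar$, hence bijective. Use them to identify the three modules. Then $\tau$ becomes the counit, and the two coactions become the coproducts of $Q'$ and $Q[\hbar]$. These coproducts agree, since both are $x\mapsto x_{-1}\tau(x_0)\ot x_1$.

Put $\sigma=\tau\circ m_L$. Colinearity of $m_L$ gives $m_{Q'}*\sigma=m_L=\sigma*m_Q$. Applying $\tau$ to the associativity of $L$ in $\cE'$ gives
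\[
(\sigma\ot\eps)*\sigma(m_Q\ot\id)=\Omega_{Q'}^{-1}*(\eps\ot\sigma)*\sigma(\id\ot m_Q)*\Omega_Q.
\]
These are the equations \eqref{twist}. So we have an isomorphism $\id+\hbar u\colon Q[\hbar]^\sigma\to Q'$ with $\sigma=\eps+\hbar f$, where $u$ and $f$ have degree $-d$. Transport the structure of $A$ along $(\id+u)^{-1}$ and twist it by $(\eps+f)^{-1}$. The terms of degree $-d$ are computed just as the coefficients of $\hbar$ are, so they cancel. Thus $d$ has increased.

For (b), let the splitting and all objects above respect weights as well, with $\hbar$ of weight zero. Then $u$ and $f$ preserve weights. So $f$ is supported on $Q_0\ot Q_0$, and since it has degree $-d$, it is zero. Hence no twist occurs.
\end{proof}

\subsection{Generation in degree one}

\begin{prop}\label{generation}
If $\psi(\omega)=1$, every finite-dimensional post-Nichols algebra $R$ in $\cZ(\Vc_\Lambda^\omega)$ is a Nichols algebra.
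\end{prop}

\begin{proof}
For a finite-dimensional connected graded Hopf algebra $S$ in $\cZ(\Vc_\Lambda^\omega)$, with augmentation ideal $S_+$, put $\pi(S)=\dim P(S)$. Then $\pi(S^*)=\dim S_+/S_+^2$. We show that $\pi(S)=\pi(S^*)$ for all $S$. For $S=R$, this says that $R_1$ generates $R$.

Among the counterexamples of a given dimension, choose $S$ with $\pi(S)$ maximal, and put $V=P(S)$. The graded Hopf algebra $S'$ associated with the coradical filtration of $S$ is post-Nichols, with $S'_1=V$. So
\[
\pi(S'^*)\ge\dim V=\pi(S')=\pi(S).
\]
If the inequality were strict, $S'^*$ would be a counterexample with larger $\pi$. Hence $V$ generates $S'$, that is, $S'=\cB(V)$.

Filter $A=S\#\Bbbk^\omega\Lambda$ by the coradical filtration of $S$, and use the original grading of $S$ as the weight. By Theorem \ref{ext} and Proposition \ref{rigid}(b), $A\cong\cB(V)\#\Bbbk^\omega\Lambda$ compatibly with weights. Let $A_+$ be the part of positive weight. Computing $\dim A_+/A_+^2$ on both sides gives $|\Lambda|\,\pi(S^*)=|\Lambda|\dim V$. So $\pi(S^*)=\pi(S)$, a contradiction.
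\end{proof}

\subsection{De-equivariantizations of pointed Hopf algebras}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a), say $\cC=({}^H\cM)_\cO$, and let $\Gamma$ be the group of group-likes of $H$. Every object of $\cC$ is a quotient of a free module, and every $H$-comodule has a composition series with invertible factors. The free module functor is exact and preserves invertible objects. So every simple object of $\cC$ is the image of an invertible one. Thus $\cC$ is pointed, and the functor induces an epimorphism $p\colon\Gamma\to G(\cC)$. Its tensor structure on $\Vc_\Gamma\subseteq{}^H\cM$ trivializes $p^*\omega_\cC$. Hence $G(\cC)$ is abelian, and $\psi(\omega_\cC)=1$ by Lemma \ref{cover}.

Assume (b), and write $\cC={}^A\cM$, where $A$ has coradical $\Bbbk^\omega\Lambda$ with $\Lambda=G(\cC)$ and $\omega$ representing $\omega_\cC$. By \S\ref{boson} and Proposition \ref{generation}, $\gr A$ has the form $Q=\cB(V)\#\Bbbk^\omega\Lambda$. By Theorem \ref{ext} and Proposition \ref{rigid}(a), $A$ is isomorphic to a twist of $Q$. So $\cC\simeq{}^Q\cM$, which proves the last two assertions of the theorem. Proposition \ref{deeq} now gives (a).
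\end{proof}

The application to braided categories in \cite{AG} also loses its grading hypothesis.

\begin{coro}
Every pointed finite braided tensor category satisfies condition {\rm(a)} of Theorem \ref{main}.
\end{coro}

\begin{proof}
The braiding makes $\Lambda=G(\cC)$ abelian and provides a line of each degree $l$ in $\cZ(\Vc_\Lambda^\omega)$. By \eqref{beta}, each $\beta_l$ is then symmetric, so $\psi(\omega)=1$.
\end{proof}

\end{document}
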